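\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[The sharp mixing rate for asymptotic directions]{The sharp mixing rate for asymptotic directions of smooth planar vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which mixing rates force the integral curves of a nonvanishing stationary random smooth planar vector field with bounded nonnegative components to have an asymptotic direction. A nonincreasing bound $a(r)$ on the dependence between regions of size $r$ at distance of order $r$ suffices if and only if $\int^\infty a(r)\,dr/r<\infty$. For regions of fixed size no rate suffices: in our counterexamples such regions become independent at a finite distance.
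\end{abstract}

\maketitle

\section{Introduction and the main results}\label{sec:intro}

Consider a random smooth vector field $v=(v^1,v^2)$ on $\R^2$ that is stationary, i.e., its law is invariant under all translations. For $z\in\R^2$, the integral curve $\gamma_z$ is given by
\begin{equation}\label{eq:ode}
\dot\gamma_z(t)=v\big(\gamma_z(t)\big),\qquad \gamma_z(0)=z.
\end{equation}
We are concerned with fields pointing up and to the right, normalized so that
\begin{equation}\label{eq:up-right}
v^1(z),\,v^2(z)\ge0,\qquad v^1(z)+v^2(z)=1,\qquad z\in\R^2.
\end{equation}
All integral curves of such a field escape to infinity. The question is whether the asymptotic direction $\lim_{t\to\infty}\gamma_z(t)/t$ exists.

Ergodicity is not enough. Chaika and Krishnan \cite{CK} gave a counterexample on the lattice. Bakhtin and Li constructed a weakly mixing field \cite{BL1}, and then a strongly mixing one \cite{BL2}, such that almost surely
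\begin{equation}\label{eq:no-direction}
\liminf_{t\to\infty}\frac{\gamma_z^2(t)}{\gamma_z^1(t)}=0,\qquad
\limsup_{t\to\infty}\frac{\gamma_z^2(t)}{\gamma_z^1(t)}=\infty,\qquad z\in\R^2.
\end{equation}
In \cite{BL2}, the covariance of events in two squares of fixed size at distance $r$ is shown to be $O(r^{-p})$, where $p\in(0,1]$ is a parameter of the construction. That paper leaves open whether a faster rate of mixing implies the existence of the direction.

Positive results are known for related random walks, under a condition in which the size of the regions grows with their distance. Blondel, Hil\'ario and Teixeira \cite{BHT} proved a law of large numbers for nearest-neighbor walks in one-dimensional dynamic environments, assuming that the covariance of events in two boxes of size $5r$ at time distance $r$ is $O(r^{-p})$ with $p>8$. They remark that this exponent is probably not optimal. Allasia \cite{Al} obtained an asymptotic direction for a class of ballistic planar walks under a similar condition with $p>12$.

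We answer the question of \cite{BL2} for both ways of measuring mixing. Throughout, distances and diameters refer to the norm $|z|=|z^1|+|z^2|$. For $U\subset\R^2$, let $\Fc_U=\sigma(v(z):z\in U)$, and put
\begin{align*}
\alpha(U,V)&=\sup\big\{|\Pp(A\cap B)-\Pp(A)\Pp(B)|:\ A\in\Fc_U,\ B\in\Fc_V\big\},\\
\alpha_K(r)&=\sup\big\{\alpha(U,V):\ \diam U\le r,\ \diam V\le r,\ \dist(U,V)\ge Kr\big\}.
\end{align*}

\begin{theorem}\label{th:example}
Let $a:[1,\infty)\to(0,1]$ be nonincreasing, with $\sum_{n\ge0}a(2^n)=\infty$. There is a stationary smooth vector field satisfying \eqref{eq:up-right} with the following properties.
\begin{enumerate}[\rm(i)]
\item For every $N\in\N$ there is $r_N<\infty$ such that $\Fc_{U_1},\dots,\Fc_{U_m}$ are jointly independent whenever $m\le N$ and the sets $U_i$ have diameters at most $N$ and mutual distances at least $r_N$.
\item If $1\le r\le D$, $\diam U\le D$ and $\dist(U,V)\ge r$, then $\alpha(U,V)\le (D/r)^2a(r)$. In particular, $\alpha_K(r)\le a(r)$ for all $K,r\ge1$.
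\item Almost surely, \eqref{eq:no-direction} holds.
\end{enumerate}
\end{theorem}

By (i), the covariances estimated in \cite{BL2} are exactly zero at large distances. So the field is strongly mixing, and it is mixing at every rate in the sense of \cite{BL2}. Our second theorem shows that (ii) cannot be improved.

\begin{theorem}\label{th:direction}
Let $v$ be a stationary smooth vector field satisfying \eqref{eq:up-right}. Suppose that for some $K>0$,
\begin{equation}\label{eq:dini}
\sum_{n\ge0}\alpha_K(2^n)<\infty.
\end{equation}
Then there is a deterministic vector $\bar v$ such that almost surely
\[
\lim_{t\to\infty}\frac{\gamma_z(t)}{t}=\bar v,\qquad z\in\R^2.
\]
If, instead of \eqref{eq:up-right}, $v$ is only assumed to be bounded and nowhere zero, with nonnegative components, then the same holds with $\gamma_z(t)/|\gamma_z(t)|$ in place of $\gamma_z(t)/t$.
\end{theorem}

Thus, for any $K\ge1$ and any nonincreasing $a:[1,\infty)\to(0,1]$, the bound $\alpha_K\le a$ guarantees an asymptotic direction if and only if
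\[
\int_1^\infty a(r)\,\frac{dr}{r}<\infty.
\]
For instance, the rate $(\log r)^{-p}$ suffices exactly when $p>1$, and every polynomial rate suffices.

As in \cite{BL2} and in Ziliotto's counterexample to homogenization \cite{Zi}, our example confines the curves by long thin obstacles, with overlaps resolved by a priority rule. The new ingredient is an obstacle built from a point configuration that looks exactly like a sparse Poisson process through any $k$ windows of size $k$. The proof of Theorem~\ref{th:direction} follows the plan of \cite{BHT}: we introduce an upper and a lower slope, and use the ordering of the curves to show that they coincide. The sharp condition comes from a different renormalization, based on crossings of slanted strips.

Section~\ref{sec:construction} contains the example and its mixing estimates, and Section~\ref{sec:curves} completes the proof of Theorem~\ref{th:example}. Theorem~\ref{th:direction} is proved in Section~\ref{sec:direction}. Section~\ref{sec:discussion} compares the arguments with earlier ones and lists what they leave open.

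\section{Construction and mixing}\label{sec:construction}

We begin with a single obstacle. A \textit{cell} is a square $[i,i+1)\times[m,m+1)$ with $i,m\in\Z$. Let $S$ be a finite union of cells. A finite set $\omega\subset S$ has a \textit{staircase of length $L$ in $S$} if there are integers $m_0\le m_1\le\dots\le m_{L-1}$ such that each cell $[i,i+1)\times[m_i,m_i+1)$, $0\le i<L$, lies in $S$ and contains a point of $\omega$.

Fix $k\in\N$ and $\lambda>0$. A \textit{window} is a Borel set of diameter at most $k$. Let $\mu_G$ be the law of the Poisson process of intensity $\lambda$ on a set $G$. We call a law $\nu$ on finite subsets of $S$ \textit{$d$-hidden} if, for every union $W$ of at most $d$ windows, $\omega\cap W$ has law $\mu_{S\cap W}$ under $\nu$. Every law is $0$-hidden.

\begin{lemma}\label{lem:hidden}
There are $\kappa\in(0,1]$ and $\sigma>0$, depending only on $k$ and $\lambda$, with the following property. For every sufficiently large $L=2^j$ there exist a finite union of cells
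\begin{equation}\label{eq:tube}
S\subset\big\{x\in[0,L]\times[0,L/k]:\ |x^2-\kappa x^1|\le\sigma\big\}
\end{equation}
and a $k$-hidden law on finite subsets of $S$ under which there is almost surely a staircase of length $L$ in $S$.
\end{lemma}

\begin{proof}
We first show how to pass from $d$ to $d+1$. Let $Q=[0,A)\times[0,B)$ with integers $A,B>k$. Let $\nu$ be a $d$-hidden law on finite subsets of $Q$ that has a bounded density with respect to $\mu_Q$ and almost surely gives a staircase of length $A$ in $Q$. Choose a power of two $H\ge2$ with $\nu\le H\mu_Q$. Then
\[
\nu'=\frac{H\mu_Q-\nu}{H-1}
\]
is also a $d$-hidden probability law with a bounded density. For $n\ge H$, put
\[
Q_{il}=Q+\big(iA,(2i+4l)B\big),\qquad S_n=\bigcup_{i=0}^{n-1}\bigcup_{l=0}^{H-1}Q_{il}\subset[0,nA)\times[0,6nB).
\]
Distinct rectangles $Q_{il}$ and $Q_{i'l'}$ are separated by a horizontal gap of at least $A$ if $|i-i'|\ge2$. Otherwise $2i+4l$ and $2i'+4l'$ are distinct even numbers, and there is a vertical gap of at least $B$. So a window meets at most one rectangle.

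Choose $J$ uniformly in $\{0,\dots,H-1\}$. Given $J$, fill the rectangles independently, using the translate of $\nu$ in $Q_{il}$ if $l=J$, and the translate of $\nu'$ otherwise. The resulting law $\nu_n$ has a bounded density with respect to $\mu_{S_n}$. The staircases in $Q_{0J},\dots,Q_{n-1,J}$ together form a staircase of length $nA$ in $S_n$.

We claim that $\nu_n$ is $(d+1)$-hidden. Take $d+1$ windows. If they all meet the same rectangle, then they meet no other one, and the configuration in that rectangle has, up to translation, the law
\[
\tfrac1H\nu+\big(1-\tfrac1H\big)\nu'=\mu_Q.
\]
If not, each rectangle meets at most $d$ of the windows. Then, given $J$, the configurations seen through the windows in the different rectangles are independent and Poisson, because $\nu$ and $\nu'$ are $d$-hidden. The claim follows in both cases.

Taking $n=H$ and adding an independent Poisson process on the rest of the rectangle $[0,HA)\times[0,6HB)$, we recover the assumptions made on $\nu$, with $(d,A,B)$ replaced by $(d+1,HA,6HB)$.

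Now start with $d=0$, $B=k+1$ and a power of two $A\ge6^kkB$, and let $\nu$ be $\mu_Q$ conditioned on all cells of the bottom row being occupied. After $k-1$ steps, we have a $(k-1)$-hidden law on a rectangle whose new sides satisfy $6B/A\le1/k$, with $A$ a power of two. For any power of two $L\ge HA$, apply the construction once more with $n=L/A$. The set $S_n$ and the law $\nu_n$ have the required properties, with $\kappa=2B/A$ and $\sigma=4HB$.
\end{proof}

The field will be a local function of independent point processes $\Pi_1,\Pi_2,\dots$, which we call \textit{layers}. Put
\[
p_j=10^{-3}a(2^{j+2}),
\]
so that $p_j\le1$ and $\sum_jp_j=\infty$. We choose the parameters of the layers inductively, starting with $j_0=0$. Given $j_{k-1}$, let
\begin{equation}\label{eq:lambda}
\lambda_k=2^{-k}4^{-j_{k-1}},
\end{equation}
and let $\kappa_k,\sigma_k$ be given by Lemma~\ref{lem:hidden} for $k$ and $\lambda_k$. Choose a finite interval of integers $I_k\subset(j_{k-1},\infty)$ such that the lemma applies to $L=2^j$ for all $j\in I_k$, and
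\begin{equation}\label{eq:Ik}
2^k\sigma_k\le2^{j/2}\quad(j\in I_k),\qquad k^2\le\sum_{j\in I_k}p_j\le2k^2.
\end{equation}
Set $j_k=\max I_k$. For $j\in I_k$, denote the set and the law provided by the lemma by $S^{(j)}$ and $\nu^{(j)}$.

To define $\Pi_k$ for odd $k$, take a Poisson process of pairs $(x,j)\in\R^2\times I_k$ with intensity $p_j4^{-j}\,dx$. We call $x+S^{(j)}$ a \textit{tube} of scale $j$. Independently, give each tube a \textit{strength}, uniform in $[j,j+1]$, and a \textit{pattern} $x+\omega$, where $\omega$ has law $\nu^{(j)}$. Also take an independent \textit{background} Poisson process of intensity $\lambda_k$ on $\R^2$. Since $I_k$ is finite, almost surely each bounded set meets finitely many tubes, and their strengths are distinct. A location covered by tubes is \textit{owned} by the strongest of them. We let $\Pi_k$ coincide with the pattern of each tube on the region that the tube owns, and with the background outside all tubes.

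For even $k$ we do the same and then reflect everything in the diagonal $\{x^1=x^2\}$. Every layer is stationary.

\begin{lemma}\label{lem:layer}
On any union $W$ of at most $k$ Borel sets of diameter at most $k$, the layer $\Pi_k$ is a Poisson process of intensity $\lambda_k$. In particular, its mean measure is $\lambda_k\,dx$.
\end{lemma}

\begin{proof}
Condition on the positions, scales and strengths of the tubes. Ownership splits $W$ into finitely many Borel pieces, one of which is left to the background. The pieces are filled from independent sources. Each source is Poisson of intensity $\lambda_k$ on its piece, since the laws $\nu^{(j)}$, $j\in I_k$, are $k$-hidden.
\end{proof}

As $\sum_k\lambda_k<\infty$, almost surely each bounded set contains finitely many points of all the layers together. Let $k(z)$ be the largest $k$ such that $\Pi_k$ has a point in $z+[-2,2]^2$. With $e_1,e_2$ the coordinate vectors, define
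\[
\tilde v(z)=\begin{cases}
e_1,&k(z)\text{ is odd},\\
e_2,&k(z)\text{ is even},\\
\frac12(e_1+e_2),&\text{there is no such }k.
\end{cases}
\]
Following \cite{BL2}, we mollify: $v=\rho*\tilde v$, where $\rho$ is a smooth probability density supported in $[-1,1]^2$. The field $v$ is stationary and smooth, and it satisfies \eqref{eq:up-right}. Its restriction to a set $U$ is determined by the restrictions of the layers to
\[
U'=\overline U+[-3,3]^2.
\]
Passing from $U$ to $U'$ increases diameters, and decreases mutual distances, by at most $12$.

\begin{lemma}\label{lem:mixing}
The field $v$ has property {\rm(i)} of Theorem~\ref{th:example}. It has property {\rm(ii)} for $r\ge24$.
\end{lemma}

\begin{proof}
A tube of scale $j$ has diameter at most $2^{j+1}$. Put $r_N=2^{j_{N+12}+1}+13$, and let $U_1,\dots,U_m$ be as in (i). The sets $U_i'$ are disjoint and have diameters at most $N+12$. For $k\ge N+12$, the configurations $\Pi_k\cap U_i'$, $1\le i\le m$, are independent by Lemma~\ref{lem:layer}. For $k<N+12$, no tube of layer $k$ can meet two of the sets $U_i'$. So these configurations depend on disjoint parts of the underlying Poisson processes, and are again independent. As the layers are independent, (i) follows.

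Let $U,V,r,D$ be as in (ii), with $r\ge24$. Then $\diam U'\le2D$ and $\dist(U',V')\ge r/2$. Let $\eta$ be the expected number of tubes, in all layers, that meet both $U'$ and $V'$. Deleting these tubes produces a field whose restrictions to $U$ and $V$ are independent, and which equals $v$ with probability at least $1-\eta$. Hence $\alpha(U,V)\le3\eta$.

A tube of scale $j\in I_k$ can meet both sets only if $2^{j+2}\ge r$, in which case $p_j\le10^{-3}a(r)$. By \eqref{eq:tube}, if $x+S^{(j)}$ meets a given set of diameter at most $2D$, then $x^1$ and $x^2-\kappa_kx^1$ lie in given intervals of lengths $2^j+2D$ and $2\sigma_k+2D$. For $2^{j+2}\ge r$, the set of such $x$ has area at most
\[
(D/r)^2(2^j+2r)(2\sigma_k+2r)\le18(D/r)^2\,2^j(2^{j/2}+r).
\]
Each $j$ belongs to at most one $I_k$, so
\begin{align*}
\eta&\le18\cdot10^{-3}(D/r)^2a(r)\sum_{j\ge0:\,2^{j+2}\ge r}\big(2^{-j/2}+r2^{-j}\big)\\
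&\le18\cdot10^{-3}\cdot(4+8)\,(D/r)^2a(r)\le\tfrac13(D/r)^2a(r).\qedhere
\end{align*}
\end{proof}

\section{Oscillation of integral curves}\label{sec:curves}

We start with a reduction that applies to every stationary smooth field satisfying \eqref{eq:up-right}. In the coordinates $t=z^1+z^2$, $y=z^2$, the integral curves are the graphs of solutions of
\begin{equation}\label{eq:scalar}
\dot y=b(t,y),\qquad b(t,y)=v^2(t-y,y)\in[0,1].
\end{equation}
The field $b$ is stationary. Solutions exist for all $t\in\R$ and, by uniqueness, preserve their order. Let
\[
X(t)=\gamma^2_{(0,0)}(t)
\]
be the solution with $X(0)=0$. Suppose that the lower and upper limits of $X(t)/t$ are almost surely equal to constants $c_-$ and $c_+$. By stationarity, the same holds for all solutions with $y(0)\in\Z$. Every solution lies between two of these, so almost surely
\begin{equation}\label{eq:all-z}
\liminf_{t\to\infty}\frac{\gamma_z^2(t)}t=c_-,\qquad\limsup_{t\to\infty}\frac{\gamma_z^2(t)}t=c_+,\qquad z\in\R^2.
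\end{equation}

We return to the field of Section~\ref{sec:construction}. For odd $k$, call a tube $x+S^{(j)}$ of layer $k$ \textit{well placed} if
\[
x\in[-L/2,0]\times[0,L/k],\qquad L=2^j.
\]
For even $k$, use the reflected definition. Let $E_k$ be the event that
\begin{itemize}
\item some well placed tube of layer $k$ meets no stronger tube of that layer, and
\item no layer $\Pi_m$ with $m>k$ has a point in $G_k=[-2^{j_k+3},2^{j_k+3}]^2$.
\end{itemize}

\begin{lemma}\label{lem:Ek}
Almost surely, $E_k$ occurs for all sufficiently large $k$.
\end{lemma}

\begin{proof}[Derivation of Theorem~\ref{th:example} from Lemma~\ref{lem:Ek}]
Suppose that $k$ is odd and $E_k$ occurs, and let $x+S^{(j)}$ be a tube as in the definition of $E_k$. Its whole pattern belongs to $\Pi_k$. For each point $z$ of the pattern, $z+[-4,4]^2\subset G_k$. Hence $\tilde v=e_1$ on $z+[-2,2]^2$, and $v=e_1$ on $z+[-1,1]^2$. Since the pattern has a staircase, there are $0\le m_0\le\dots\le m_{L-1}\le L/k$ such that $v=e_1$ on the segments
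\[
x+[i,i+1]\times\{m_i\},\qquad0\le i<L.
\]

These segments are pieces of integral curves, and $\gamma=\gamma_{(0,0)}$ starts on or below one of them. It cannot cross that segment. Since $\gamma^1(t)+\gamma^2(t)=t$, it reaches the vertical line through the right endpoint, and there it is on or below the next segment. Continuing in this way, we find a time $t$ with
\[
\gamma^1(t)=x^1+L\ge L/2,\qquad\gamma^2(t)\le2L/k.
\]
Thus $t\ge L/2$ and $X(t)/t\le4/k$. Letting $k\to\infty$ through odd values, so that $L\to\infty$, we get $\liminf X(t)/t=0$ almost surely. Even values of $k$ give $\limsup X(t)/t=1$ in the same way.

So \eqref{eq:all-z} holds with $c_-=0$ and $c_+=1$. As $\gamma_z^1(t)+\gamma_z^2(t)=z^1+z^2+t$, this implies \eqref{eq:no-direction}. Finally, replace $v$ by $v(24\,\cdot)$. This preserves \eqref{eq:up-right}, (i) and (iii). By Lemma~\ref{lem:mixing} and the inequality $a(24r)\le a(r)$, the new field satisfies (ii) for all $r\ge1$.
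\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Ek}]
The number of well placed tubes of layer $k$ is Poisson with mean $\sum_{j\in I_k}p_j/(2k)$, which lies in $[k/2,k]$ by \eqref{eq:Ik}. So there is no such tube with probability at most $e^{-k/2}$.

Fix a tube of scale $j\in I_k$. A stronger tube has scale $i\ge j$. All tubes of the layer share the parameters $\kappa_k,\sigma_k$ in \eqref{eq:tube}, so the positions at which a tube of scale $i$ meets the fixed one have area at most $(2^i+2^j)\cdot4\sigma_k$. The expected number of stronger tubes meeting it is therefore at most
\[
\sum_{i\ge j}4^{-i}\cdot8\sigma_k2^i=16\sigma_k2^{-j}\le16\cdot2^{-k}.
\]
The mean measure of ordered pairs of distinct points of a Poisson process is the square of its intensity measure. Hence the expected number of well placed tubes that meet a stronger tube is at most $16k2^{-k}$.

By Lemma~\ref{lem:layer} and \eqref{eq:lambda}, the expected number of points of higher layers in $G_k$ is $4^{j_k+4}\sum_{m>k}\lambda_m\le256\cdot2^{-k}$. Altogether,
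\[
\Pp(E_k^c)\le e^{-k/2}+(16k+256)2^{-k},
\]
and the Borel--Cantelli lemma applies.
\end{proof}

\section{Existence of the asymptotic direction}\label{sec:direction}

In this section $v$ is a stationary smooth field satisfying \eqref{eq:up-right} and \eqref{eq:dini}. A \textit{dyadic} number is a number $2^n$ with $n\in\Z$. Since $\alpha_K$ is nonincreasing in $K$, we may assume that $K\ge1$ is dyadic. The positive constants $C,C_0,C_1$ depend only on $K$, and $C$ may vary between occurrences.

We work with equation \eqref{eq:scalar}, but keep measuring distances in the original coordinates. Thus the distance between $(t,y)$ and $(t',y')$ is at least $|t-t'|$ and at most $|t-t'|+2|y-y'|$. We write $\Delta_n(t,y)$ for the increment over $[t,t+n]$ of the solution through $(t,y)$. It has the same law as $X(n)$.

The main step is to find an almost sure upper bound for the slope such that every smaller slope is exceeded, with a probability that we can bound below, at \textit{all} large times.

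\begin{lemma}\label{lem:upper-slope}
There is a deterministic $u^+\in[0,1]$ such that
\begin{equation}\label{eq:upper-as}
\limsup_{t\to\infty}X(t)/t\le u^+\quad\text{almost surely},
\end{equation}
and for every $u\ge0$,
\begin{equation}\label{eq:upper-seed}
u^+-u\le C_0\Big(\liminf_{t\to\infty}\Pp\big(X(t)>ut\big)\Big)^{1/2}.
\end{equation}
\end{lemma}

The next argument is a version of the trapping argument of \cite{BHT}.

\begin{proof}[Derivation of Theorem~\ref{th:direction} from Lemma~\ref{lem:upper-slope}]
Reflecting the field in the diagonal preserves the assumptions and replaces $X(t)$ by $t-X(t)$. So the lemma also gives $u^-\in[0,1]$ such that $\liminf X(t)/t\ge u^-$ almost surely, and
\begin{equation}\label{eq:lower-seed}
u-u^-\le C_0\Big(\liminf_{t\to\infty}\Pp\big(X(t)<ut\big)\Big)^{1/2},\qquad u\le1.
\end{equation}
Clearly $u^-\le u^+$. Suppose that $g=(u^+-u^-)/2>0$. By \eqref{eq:lower-seed},
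\begin{equation}\label{eq:slow}
\liminf_{t\to\infty}\Pp\big(X(t)<(u^+-g)t\big)\ge p:=(g/C_0)^2>0.
\end{equation}
Fix $J\in\N$ and put
\[
\Lambda=10K+2,\qquad\ell=\Lambda^J,\qquad w=u^++\frac g{2\ell}\le2.
\]
For $n\in\N$, $0\le i<\ell$ and $0\le j\le J$, define
\[
F_i^n=\big\{\Delta_n(in,win)\ge(u^+-g)n\big\},\qquad
\pi_j=\limsup_{n\to\infty}\Pp\Big(\bigcap_{0\le i<\Lambda^j}F_i^n\Big).
\]
By \eqref{eq:slow}, $\pi_0\le1-p$.

Let $j<J$ and $T=\Lambda^jn$. The intersection of the $F_i^n$ over $0\le i<\Lambda^j$ is determined by $b$ on $[0,T]\times[0,2T]$, a set of diameter at most $5T$. The intersection over $\Lambda^{j+1}-\Lambda^j\le i<\Lambda^{j+1}$ is a translate of this event, determined by a set at distance at least $(\Lambda-2)T=10KT$ from the first. Their covariance is at most $\alpha_K(r)$, where $r$ is the dyadic number in $[5T,10T)$. This tends to zero as $n\to\infty$. Hence $\pi_{j+1}\le\pi_j^2$, and
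\[
\pi_J\le(1-p)^{2^J}.
\]

Since $w>u^+$, it follows from \eqref{eq:upper-as} that, with probability tending to one as $n\to\infty$,
\begin{equation}\label{eq:barriers}
\Delta_n(in,win)\le wn\quad\text{and}\quad\Delta_n(in,win-gn)\le wn,\qquad0\le i<\ell.
\end{equation}
Suppose that \eqref{eq:barriers} holds and some $F_i^n$ fails. As solutions are ordered, the first inequalities in \eqref{eq:barriers} give $X(in)\le win$. The failure of $F_i^n$ then gives $X((i+1)n)\le w(i+1)n-gn$. The second inequalities in \eqref{eq:barriers} preserve this delay, so
\[
X(\ell n)\le w\ell n-gn=\Big(u^+-\frac g{2\ell}\Big)\ell n.
\]
Therefore, for $u=u^+-g/(2\ell)\ge0$, the lower limit in \eqref{eq:upper-seed} is at most $\pi_J$, and
\[
\frac g{2\Lambda^J}\le C_0(1-p)^{2^{J-1}}.
\]
This is false for large $J$. Hence $u^-=u^+$, and \eqref{eq:all-z} proves the first assertion with $\bar v=(1-u^+,u^+)$.

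For the second assertion, apply the first to $v/|v|$, which satisfies \eqref{eq:up-right} and \eqref{eq:dini}. Its integral curves are those of $v$, run with the clock $\int_0^t|v(\gamma_z(s))|\,ds$. This clock tends to infinity: if it were bounded, $\gamma_z$ would stay in a compact set, where $|v|$ is bounded away from zero, a contradiction. Since $|\bar v|=1$, we get $\gamma_z(t)/|\gamma_z(t)|\to\bar v$.
\end{proof}

It remains to prove Lemma~\ref{lem:upper-slope}. Fix a slope $w\ge0$. For a solution $y$ of \eqref{eq:scalar}, write $Y(t)=y(t)-wt$, so that $\dot Y\le1$. We say that $[h,h+s]$ is \textit{crossed at slope $w$ during} $I=[t_0,t_0+T]$ if some solution satisfies $Y(t_1)=h$ and $Y(t_2)=h+s$ for some $t_1<t_2$ in $I$. By stationarity, the probability of this event does not depend on $h$ or $t_0$. We denote it by $f_w(s,T)$. It is nonincreasing in $s>0$ and nondecreasing in $T$, and
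\begin{equation}\label{eq:trivial}
f_w(s,T)=0\qquad\text{if }T<s\text{ or }w\ge1.
\end{equation}
For $w<1$, the crossing piece of the solution lies in the triangle
\begin{equation}\label{eq:triangle}
\big\{(t,y):\ t\in I,\ 0\le y-h-wt_0\le t-t_0\big\},
\end{equation}
which has diameter $2T$. By the Arzel\`a--Ascoli theorem, the existence of a crossing is preserved under uniform limits of $b$ on this triangle. So the event is measurable with respect to the field on \eqref{eq:triangle}.

We will renormalize the quantity
\[
R(u,s)=\sup\Big\{\frac{\theta^2f_w(\theta,T)}{sT}:\ w\ge u,\ 0<\theta\le s,\ T>0\Big\},\qquad u\ge0,\ s>0.
\]
It is nonincreasing in $u$ and satisfies $R(u,s/2)\le2R(u,s)$. By \eqref{eq:trivial}, $R\le1$ and $R(1,s)=0$. For dyadic $s$, put
\[
\beta(s)=\sum_{i\ge0}2^{-i}\alpha_K(2^{i-3}s/K),\qquad B(s)=\sum_{k\ge0}\beta(2^{k-1}s).
\]
Then $B(s)\le2\sum_{i\ge0}\alpha_K(2^{i-4}s/K)$. So by \eqref{eq:dini}, $B(s)$ is finite and tends to zero as $s\to\infty$.

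The first estimate rests on the fact that every crossing contains two crossings of thinner strips that are far apart compared with their durations.

\begin{lemma}\label{lem:two-crossings}
For $w\ge0$, dyadic $s$ and $T>0$,
\[
f_w(s,T)\le C\Big(\frac{T^2}{s^2}R(w,s)^2+\frac Ts\beta(s)\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $w<1$ and, rounding up, that $T$ is dyadic. Let $M=16K$, and for $j\ge0$ put
\[
r_j=2^{-j}T,\qquad h_j=\frac{sj}{4(j+1)},\qquad\theta_j=\frac{h_{j+1}-h_j}M=\frac s{4M(j+1)(j+2)}.
\]
Suppose that $Y(t_1)=0$ and $Y(t_2)=s$, where $0\le t_1<t_2\le T$. For $h\in[0,s]$, let $\tau(h)$ be the first time in $[t_1,t_2]$ at which $Y=h$. Then $\tau(h')-\tau(h)\ge h'-h$ for $h'>h$. Hence the durations
\[
D_j=\tau(s-h_j)-\tau(h_j)
\]
satisfy $D_0\le r_0$ and $D_j\ge s/2$ for all $j$. Let $j\ge0$ be the first index with $D_{j+1}>r_{j+1}$. Then
\begin{equation}\label{eq:scale}
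s/2\le D_j\le r_j,\qquad D_{j+1}>r_j/2.
\end{equation}

Divide each of $[h_j,h_{j+1}]$ and $[s-h_{j+1},s-h_j]$ into $M$ intervals of length $\theta_j$. Since $D_j\le r_j$, there are an interval $[h,h+\theta_j]$ of the first group and an interval $[h',h'+\theta_j]$ of the second on each of which $\tau$ increases by at most $r_j/M$. Let $m=\lfloor M\tau(h)/r_j\rfloor$ and $m'=\lfloor M\tau(h')/r_j\rfloor$. The two intervals are crossed at slope $w$ during
\[
\Big[\frac{mr_j}M,\frac{(m+2)r_j}M\Big]\quad\text{and}\quad\Big[\frac{m'r_j}M,\frac{(m'+2)r_j}M\Big],
\]
respectively. By \eqref{eq:scale}, $r_j/2<\tau(h')-\tau(h)\le r_j$. Therefore
\[
0\le m<M2^j,\qquad M/2\le m'-m\le M.
\]

For a given $j$, there are at most $M^42^j$ choices of $(h,h',m,m')$. For each choice, the two triangles \eqref{eq:triangle} have diameter $4r_j/M=r_j/(4K)$. Their distance is at least $(M/2-2)r_j/M\ge r_j/4$. Consequently,
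\begin{equation}\label{eq:union}
f_w(s,T)\le M^4\sum_{j\ge0:\,r_j\ge s/2}2^j\Big(f_w(\theta_j,2r_j/M)^2+\alpha_K\big(r_j/(4K)\big)\Big).
\end{equation}
By the definition of $R$,
\[
f_w(\theta_j,2r_j/M)\le\frac{2sr_j}{M\theta_j^2}R(w,s)\le32M(j+2)^42^{-j}\,\frac TsR(w,s).
\]
Since $\sum_j(j+2)^82^{-j}<\infty$, the squares in \eqref{eq:union} contribute at most $C(T/s)^2R(w,s)^2$. In the remaining terms, write $r_j=2^{i-1}s$ with $i\ge0$, so that $2^j=2^{1-i}T/s$. They contribute at most $2M^4(T/s)\beta(s)$.
\end{proof}

Lemma~\ref{lem:two-crossings} is of no use for very large $T$. We remove long crossings by increasing the slope slightly.

\begin{lemma}\label{lem:recursion}
For $u\ge0$, $\delta>0$ and dyadic $s$,
\[
R(u+\delta,2s)\le\max\Big\{\frac{R(u,s)}2,\ C_1\Big(\frac{R(u,s)^2}\delta+\beta(s/2)\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Write $\Gamma=R(u,s)^2/\delta+\beta(s/2)$ and $T_0=s/(2\delta)$. For $w'\ge u$ we have $R(w',s/2)\le2R(u,s)$, so Lemma~\ref{lem:two-crossings} gives
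\begin{equation}\label{eq:short}
f_{w'}(s/2,T)\le C\Gamma T/s,\qquad w'\ge u,\quad T\le3T_0.
\end{equation}
We claim that
\begin{equation}\label{eq:long}
f_w(s,T)\le C\Gamma T/s,\qquad w\ge u+\delta,\quad T>0.
\end{equation}
For $T\le T_0$ this follows from \eqref{eq:short}. Let $T>T_0$, and suppose that $Y(t)=y(t)-wt$ satisfies $Y(t_1)=0$ and $Y(t_2)=s$, where $0\le t_1<t_2\le T$. Taking $t_1$ to be the last zero before $t_2$, we may assume that $Y\ge0$ on $[t_1,t_2]$. Put
\[
i=\lfloor t_1/T_0\rfloor,\qquad t_3=\min\{t_2,t_1+2T_0\},\qquad Z(t)=Y(t)+\delta t.
\]
Then $Z(t_1)=\delta t_1\in[is/2,(i+1)s/2)$. For either value of $t_3$,
\[
Z(t_3)-Z(t_1)=Y(t_3)+\delta(t_3-t_1)\ge s.
\]
So $[(i+1)s/2,(i+2)s/2]$ is crossed at slope $w-\delta$ during $[iT_0,(i+3)T_0]$. There are at most $2T/T_0$ possible values of $i$, whence
\[
f_w(s,T)\le\frac{2T}{T_0}f_{w-\delta}(s/2,3T_0).
\]
Together with \eqref{eq:short}, this proves \eqref{eq:long}.

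Now consider the ratio $\theta^2f_w(\theta,T)/(2sT)$ in the definition of $R(u+\delta,2s)$. For $\theta\le s$, it is at most $R(u,s)/2$. For $s<\theta\le2s$, it is at most $2sf_w(s,T)/T\le C\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper-slope}]
Define
\[
u^+=\inf\Big\{u\ge0:\ \sum_{k\ge0}R(u,2^k)<\infty\Big\}\in[0,1].
\]
For $u>u^+$ and $\eps>0$, the probabilities
\[
\Pp\Big(\max_{0\le t\le2^k/\eps}\big(X(t)-ut\big)\ge2^k\Big)\le f_u(2^k,2^k/\eps)\le R(u,2^k)/\eps
\]
are summable in $k$. By the Borel--Cantelli lemma, $\limsup X(t)/t\le u+2\eps$ almost surely. This proves \eqref{eq:upper-as}.

To prove \eqref{eq:upper-seed}, fix $u\ge0$ and $q>\liminf_{t\to\infty}\Pp(X(t)>ut)$. There are arbitrarily large real $n$ with $\Pp(X(n)>un)\le q$. Take such an $n$, and let $w\ge u$ and $T>0$. With probability at least $1-qT/n$,
\[
\Delta_n(in,win+n)\le wn\qquad\text{for all integers $i\ge0$ with }(i+1)n\le T.
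\]
On this event, consider any solution with $Y(t_1)=0$ for some $t_1\in[0,T]$. Since $\dot Y\le1$, we have $Y<n$ from $t_1$ up to the first multiple of $n$ in $[t_1,\infty)$. As solutions are ordered, $Y\le n$ at each later multiple of $n$ in $[0,T]$. So $Y<2n$ on $[t_1,T]$. This shows that $f_w(\theta,T)\le qT/n$ for $\theta\ge2n$. For $\theta<2n$ we use the bound $f_w(\theta,T)\le T/\theta$, which follows from \eqref{eq:trivial}. Choosing the dyadic $s\in[n/\sqrt q,2n/\sqrt q)$, we obtain
\[
R(u,s)\le\max\{qs/n,\ 2n/s\}\le2\sqrt q.
\]

Set $u_0=u$, $R_0=2\sqrt q$, and
\[
u_{k+1}=u_k+2C_1R_k,\qquad R_{k+1}=\tfrac12R_k+C_1\beta(2^{k-1}s).
\]
Lemma~\ref{lem:recursion} with $\delta=2C_1R_k$ shows by induction that $R(u_k,2^ks)\le R_k$. Also $\sum_kR_k=2R_0+2C_1B(s)<\infty$, so $u_k$ increases to
\[
u_\infty=u+8C_1\sqrt q+4C_1^2B(s).
\]
Since $R(u_\infty,2^ks)\le R_k$ is summable and $s$ is dyadic, $u^+\le u_\infty$. Letting $n\to\infty$, so that $B(s)\to0$, we get $u^+-u\le8C_1\sqrt q$. Now let $q$ decrease to the lower limit in \eqref{eq:upper-seed}. This proves the lemma with $C_0=8C_1$.
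\end{proof}

\section{Discussion}\label{sec:discussion}

In \cite{Zi}, and in the fastest mixing case of \cite{BL2}, corridors of length about $L$ have intensity of order $L^{-2}$. At each scale, one of them passes near the origin with probability bounded away from zero. We reduce this probability to order $a(2^j)$ at scale $2^j$ and compensate by pooling many scales in \eqref{eq:Ik}. This is possible exactly when $\sum_ja(2^j)=\infty$. The same series appears in the proof of Lemma~\ref{lem:upper-slope}, where it bounds the total increase of the slope. It is essential there that the increase $\delta=2C_1R_k$ is linear in $R_k$, and that the mixing term in Lemma~\ref{lem:recursion} carries no factor $1/\delta$.

The corridors of \cite{BL2} can be recognized through a bounded window, which correlates distant windows along a corridor. Lemma~\ref{lem:hidden} removes this effect. It is in the spirit of the theorem of Benjamini, Gurel-Gurevich and Peled \cite{BGP} that $k$-wise independent site percolation can have an infinite cluster at any density in $(0,1)$. They also raise the degree of independence inductively, using a construction from coding theory. We use a compensating law instead, which yields tubes of arbitrary length and fixed width.

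The distances $r_N$ in Theorem~\ref{th:example}(i) grow very quickly. They cannot be $O(N)$ in any example, since then $\alpha_K(r)$ would vanish for large $K$ and $r$, and Theorem~\ref{th:direction} would apply. We do not know the slowest possible growth.

Finally, for fields that are not normalized by \eqref{eq:up-right}, Theorem~\ref{th:direction} gives the direction of the curves but says nothing about their speed; compare \cite[Section 6]{Al}. The proof uses the ordering of solutions of \eqref{eq:scalar} and the deterministic bound on their slopes. It is therefore confined to the plane, and it does not apply as it stands to the random walks of \cite{BHT} and \cite{Al}.

\begin{thebibliography}{BHT20}

\bibitem[All23]{Al}
J.~Allasia,
\textit{Asymptotic direction of a ballistic random walk in a two-dimensional random environment with nonuniform mixing},
arXiv:2307.01603.

\bibitem[BL18]{BL1}
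Y.~Bakhtin and L.~Li,
\textit{Weakly mixing smooth planar vector field without asymptotic directions},
arXiv:1808.05544.

\bibitem[BL19]{BL2}
Y.~Bakhtin and L.~Li,
\textit{Strongly mixing smooth planar vector field without asymptotic directions},
arXiv:1903.02733.

\bibitem[BGP12]{BGP}
I.~Benjamini, O.~Gurel-Gurevich and R.~Peled,
\textit{On $K$-wise independent distributions and Boolean functions},
arXiv:1201.3261.

\bibitem[BHT20]{BHT}
O.~Blondel, M.~R.~Hil\'ario and A.~Teixeira,
\textit{Random walks on dynamical random environments with nonuniform mixing},
Ann. Probab. \textbf{48} (2020), 2014--2051.

\bibitem[CK16]{CK}
J.~Chaika and A.~Krishnan,
\textit{Stationary coalescing walks on the lattice},
arXiv:1612.00434.

\bibitem[Zil17]{Zi}
B.~Ziliotto,
\textit{Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample},
Comm. Pure Appl. Math. \textbf{70} (2017), 1798--1809.

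\end{thebibliography}

\end{document}
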